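\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\Len}{\mathsf{Len}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\conf}{\mathsf{conf}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}

\title{Deciding entailment between intersection types\\ through level-polymorphic elaboration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To simplify a set of subtyping constraints, one must know which inequalities follow from it. For the intersection types of Barendregt, Coppo and Dezani-Ciancaglini, no procedure for this entailment problem has been published. Cyclic constraints can have finite solutions, and refuting one inequality can require refuting exponentially many others that the input does not mention.

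We prove that entailment is decidable and \EXPSPACE-complete, and that the same holds for the whole existential theory of subtyping. The upper bound adapts an idea from the predicativization of proofs. We forget the nesting depths in a counterexample and elaborate each unknown again as a family of types indexed by levels, so that different occurrences can use different instances.

We also prove that one quantifier alternation makes the theory undecidable. This classifies the first-order theory of intersection type subtyping by alternation depth, over any nonempty set of constants.
\end{abstract}

\noindent\textbf{Keywords:} Intersection Types, Subtype Entailment, Disunification, Level Polymorphism, Decidability.

\section{Introduction}

Subtyping allows a program to be used at every type above its own. When types contain unknowns, a type checker cannot compare them on the spot. It collects inequalities instead, and has to reason about their solutions.

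\paragraph*{Subtype entailment}
A set of constraints $C$ \emph{entails} $\sigma\le\tau$ when all solutions of $C$ satisfy $\sigma\le\tau$. This is the question to answer before dropping a constraint, or before replacing one set of constraints by another. It has been studied at length for types without intersections. Entailment is coNP-complete for structural subtyping over a lattice of base types \cite{HR97} and \textsc{PSpace}-hard for non-structural subtyping \cite{HR98}. The first-order theory of finite types is decidable in the structural case \cite{KR03} and undecidable in the non-structural one \cite{Su02}.

\paragraph*{Intersection types}
Much less is known about the standard subtyping theory for intersection types \cite{BCD83}. The closest work is by Dudenhefner, Martens and Rehof \cite{DMR17}. They prove that satisfiability of constraints without negation is \textsc{ExpTime}-hard, and leave its decidability open. The obstacle they identify is that contravariance gives finite solutions to cyclic constraints, so that no occurs-check bounds the depth of a solution.

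Entailment inherits this obstacle, since $C$ entails $\omega\le a$ exactly when $C$ has no solution. It also adds one of its own: a transformation that makes a counterexample smaller must now create no unwanted subtyping. We know of no published upper bound for the problem, and of no lower bound beyond the one that follows from \cite{DMR17}.

\paragraph*{Level-polymorphic elaboration}
Our starting point comes from a different subject. To move proofs from impredicative to predicative type theories, Felicissimo and Blanqui \cite{FB24} erase the universe levels and compute new ones. They observe that one level per definition is not enough. Each definition has to become a family indexed by levels, with every use picking its own instance.

A cyclic subtyping constraint resembles an impredicative definition, and the nesting depth of arrows is computed with successor and maximum, as universe levels are. We therefore erase the depths in a solution and rebuild each unknown as a family indexed by levels. We borrow this idea from \cite{FB24}, but use none of the theorems proved there.

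\paragraph*{Preserving failures of subtyping}
The main work is to keep negated constraints true. For this we give each unknown two families of instances, one above it and one below it. We then show that the failures of subtyping between instances justify one another in a well-founded way, and that exponentially many of them suffice. A matching lower bound shows that this cost cannot be avoided.

\begin{thm}\label{thm:main}
Over any nonempty set of constants, the following hold for the subtyping of finite intersection types.
\begin{enumerate}
\item Entailment, the existential theory and the universal theory are \EXPSPACE-complete. Entailment remains hard when $C$ is promised to be satisfiable.
\item The truth of sentences with prefix $\exists\forall\forall$ is undecidable.
\end{enumerate}
\end{thm}

The upper bound covers the negation-free problem of \cite{DMR17} as a special case, but we do not study that case separately.

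\paragraph*{Outline}
Section~\ref{sec:types} recalls intersection types, and Section~\ref{sec:informal} illustrates the difficulties on examples. Section~\ref{sec:cert} defines certificates. We elaborate certificates into solutions in Section~\ref{sec:elab}, extract them from solutions in Section~\ref{sec:erase}, and decide their existence in Section~\ref{sec:search}. Section~\ref{sec:lower} proves the lower bounds and Section~\ref{sec:conc} concludes.

\section{Intersection types}\label{sec:types}

Fix a nonempty set $\mathbb C$ of constants, ranged over by $a,b,c$. \emph{Types} are given by
\[
\sigma,\tau,\rho ::= a\mid\omega\mid\sigma\to\tau\mid\sigma\cap\tau .
\]
Subtyping is the least preorder $\le$ for which $\omega$ is greatest, $\cap$ is a greatest lower bound, $\to$ is antitone on the left and monotone on the right, and
\[
\omega\le\omega\to\omega,\qquad(\sigma\to\tau_1)\cap(\sigma\to\tau_2)\le\sigma\to(\tau_1\cap\tau_2).
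\]
We write $\sim$ for the induced equivalence. An empty intersection is $\omega$. The \emph{order} of a type is defined by $\ord(a)=\ord(\omega)=0$ and
\[
\ord(\sigma\cap\tau)=\max(\ord(\sigma),\ord(\tau)),\qquad
\ord(\sigma\to\tau)=\max(1+\ord(\sigma),\ord(\tau)).
\]

A \emph{path} is a type $\rho_{k-1}\to\dots\to\rho_0\to a$ with $k\ge0$. It has \emph{length} $k$, \emph{target} $a$, and \emph{argument} $\rho_i$ at \emph{position} $i$. Note that positions are counted from the target. The paths of a type are given by $P(a)=\{a\}$, $P(\omega)=\emptyset$ and
\[
P(\sigma\cap\tau)=P(\sigma)\cup P(\tau),\qquad P(\sigma\to\tau)=\{\sigma\to\pi\mid\pi\in P(\tau)\}.
\]
We have $\tau\sim\bigcap P(\tau)$. The arguments of the paths of $\tau$ are proper subterms of $\tau$, and their order is less than $\ord(\tau)$. We recall the following standard consequence of beta-soundness \cite{BCD83}; see \cite[Section 3]{DMR17} and \cite{Sta15}.

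\begin{lem}\label{lem:path}
We have $\sigma\le\tau$ iff for every $\pi\in P(\tau)$ there is $\pi'\in P(\sigma)$ with $\pi'\le\pi$. For paths, $\pi'\le\pi$ iff they have the same length and target, and at each position the argument of $\pi$ is a subtype of the argument of $\pi'$.
\end{lem}

In particular, for every path $\pi$ we have $\omega\not\le\pi$, and
\begin{align*}
\sigma\cap\tau\le\pi&\iff\sigma\le\pi\text{ or }\tau\le\pi,\\
\sigma\to\tau\le\rho\to\pi&\iff\rho\le\sigma\text{ and }\tau\le\pi .
\end{align*}
We use these facts without further mention. For a fixed $a\in\mathbb C$, let $\num\ell$ be the path of length $\ell$ and target $a$ whose arguments are all $\omega$. The paths above $\num\ell$ are exactly those of length $\ell$ and target $a$.

A \emph{constraint} is an inequality between types that may contain variables. A \emph{solution} assigns types without variables to the variables. First-order sentences have constraints as atoms, and their quantifiers range over types. The next lemma shows that we may use fresh constants freely. It also shows that nothing changes if solutions may contain type variables, as they do in \cite{DMR17}.

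\begin{lem}\label{lem:const}
If a finite set of constraints and negated constraints over $\mathbb C$ has a solution using further constants, then it has a solution over $\mathbb C$.
\end{lem}
\begin{proof}
Let $c_1,\dots,c_r$ be the further constants. Let $\ell$ exceed the size of each side of each instantiated constraint, and let $\eta$ replace every $c_i$ by $\num{i\ell}$. It suffices to show that $\sigma\le\tau$ iff $\eta\sigma\le\eta\tau$, for types of size less than $\ell$.

We use induction on the sum of the sizes. We have $P(\eta\sigma)=\eta P(\sigma)$. A path of length $k<\ell$ is sent to one of length $k+i\ell$, where $i=0$ if its target is in $\mathbb C$ and otherwise its target is $c_i$. So two images have the same length and target iff the original paths do. We conclude by Lemma~\ref{lem:path} and the induction hypothesis for the arguments.
\end{proof}

A \emph{flat system} consists of a finite nonempty set $V$ of variables, negated constraints $x\not\le y$, and equations of the forms
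\[
x\doteq\omega,\qquad x\doteq a,\qquad x\doteq y\cap z,\qquad x\doteq y\to z,
\]
where $\doteq$ is read as $\sim$. Any finite set of constraints and negated constraints can be flattened in polynomial time: name every subterm by a variable, and write $x\le y$ as $x\doteq x\cap y$.

\section{An informal look at entailment}\label{sec:informal}

Consider the constraint $x\le x\to b$. Reading it as a definition $x:=x\to b$ is circular. We can break the circle by using two instances of $x$, namely $x_0:=\omega$ and $x_1:=x_0\to b$. Since $x_1\le x_0$, contravariance gives $x_1\le x_1\to b$. Thus an unknown may occur inside its own value, provided that it occurs there at a lower level. The next example shows that negation restricts the choice of the lower instances.

\begin{exa}\label{exa:run}
Do $x\le x\to b$ and $\omega\to b\le x$ entail $x\le\omega\to b$? The solution above satisfies all three inequalities. However,
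\[
x_0:=c\to b,\qquad x_1:=x_0\cap(x_0\to b)
\]
gives a counterexample $x_1$. It works because $\omega\not\le c$ and $\omega\not\le x_0$. The last of these is a condition on an instance of $x$, and does not appear in the input.
\end{exa}

Such hidden conditions multiply. For instance,
\[
(\tau\to\omega\to b)\cap(\omega\to\tau\to b)\not\le\sigma_1\to\sigma_0\to b
\]
holds iff both $\sigma_1\not\le\tau$ and $\sigma_0\not\le\tau$. Constraints can force paths to be exponentially long, so one negated constraint can hide exponentially many. Each of these needs a path as a witness, and adding that path to one unknown forces new paths into others. The new paths may in turn destroy other witnesses.

We deal with this in three ways. First, we remember only finitely much about orders: for each pair of unknowns, how the least order of a type between them compares with that for the other pairs. Second, we list the hidden conditions so that each depends only on earlier ones, and we subdivide every level to make room for the list. Third, we tag the arguments of each witness with a fresh constant, like $c$ above, so that paths built on one witness cannot destroy another.

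\section{Certificates}\label{sec:cert}

Until the end of Section~\ref{sec:search} we fix a flat system. Let $n=|V|$ and $m=n^2$. The \emph{levels} are the elements of $\Lambda=\{0,\dots,m\}$.

\subsection{Demands and goals}

A \emph{demand} is a function $\varphi:V\to\Lambda\cup\{\infty\}$, and $\dom(\varphi)$ is the set of variables on which it is finite. Intuitively, it describes a type that lies below each $y\in\dom(\varphi)$, with a type of level $\varphi(y)$ in between.

A \emph{level matrix} is a function $E:V\times V\to\{1,\dots,m,\infty\}$ with $E(x,x)<\infty$ for all $x$. We write $E_x$ for the demand $E(x,-)$.

A \emph{goal} is a triple $(\varphi,z,j)$ of a demand, a variable and a level. Intuitively, it asserts that a type can satisfy $\varphi$ without being below the instance of $z$ at level $j$. The goal \emph{of} a negated constraint $x\not\le y$ is $(\varphi,y,m)$, where $\dom(\varphi)=\{x\}$ and $\varphi(x)=m$.

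A \emph{letter} is a pair $(u,j)$, where $j$ is a level and $u$ is a variable or a goal. It is \emph{public} in the first case and \emph{private} in the second. A \emph{word} $\gamma_{k-1}\cdots\gamma_0\,a$ is a sequence of letters followed by a constant. Length, target and positions are defined as for paths. The \emph{truncation} $w|_j$ replaces each level $j'$ in $w$ by $\min(j,j')$.

\subsection{Profiles and trees}

Fix a level matrix $E$. A profile is meant to record, for each truncation of a word, the variables that lie below it.

\begin{defi}
A \emph{profile} is a function $p:\Lambda\to\mathcal P(V)$ such that, for all $j$:
\begin{enumerate}
\item[(P1)] If $x\doteq\omega$ then $x\notin p(j)$. If $x\doteq y\cap z$, then $x\in p(j)$ iff $y\in p(j)$ or $z\in p(j)$.
\item[(P2)] If $y\in p(j)$ and $E(x,y)<\infty$, then $x\in p(\min(j,E(x,y)-1))$.
\end{enumerate}
It is \emph{empty} if all the $p(j)$ are. We write $p|_j$ for the profile $j'\mapsto p(\min(j,j'))$.

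A profile $p$ is \emph{initial for $a$} if, for all $j$, we have $x\notin p(j)$ whenever $x\doteq y\to z$, and $x\in p(j)\iff b=a$ whenever $x\doteq b$.

There is a \emph{step} $p\step{\varphi}p'$ between profiles if, for all $j$, we have $x\notin p'(j)$ whenever $x\doteq b$, and
\[
x\in p'(j)\iff z\in p(j)\text{ and }\varphi(y)\le j\qquad\text{whenever }x\doteq y\to z .
\]
\end{defi}

A \emph{tree} is a finite tree labelled by profiles as follows. A node with empty profile is a leaf. A node with nonempty profile $p$ has one child for each $(y,j)\in V\times\Lambda$, whose profile $p'$ satisfies $p|_j\step{E_y}p'$. Once the root is given a word, all nodes receive one: the child $(y,j)$ of a node with word $w$ has the word $(y,m)\,(w|_j)$.

\begin{defi}\label{def:cert}
A \emph{certificate} consists of:
\begin{itemize}
\item a level matrix $E$;
\item a list $g_1,\dots,g_r$ of distinct goals, including those of the negated constraints;
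\item a finite set $A$ of constants, including those of the system, and for each $a\in A$ a tree $t_a$ whose root has the word $a$ and a profile initial for $a$;
\item for each listed goal $g$, a constant $a_g\in A$, a number $k_g\ge0$, demands $\varphi_{g,0},\dots,\varphi_{g,k_g-1}$, and trees $t_{g,1},\dots,t_{g,k_g}$.
\end{itemize}
We put $t_{g,0}=t_{a_g}$. The root of $t_{g,i}$ has the word $(g,m)^i a_g$, and we call its profile $p_{g,i}$. For each listed goal $g=(\varphi,z,j)$ we require:
\begin{enumerate}
\item[(W1)] For $i<k_g$, we have $p_{g,i}\step{\varphi_{g,i}}p_{g,i+1}$ and the finite values of $\varphi_{g,i}$ are at most $j$. Moreover $z\in p_{g,k_g}(j)$.
\item[(W2)] Take a node of one of $t_{g,0},\dots,t_{g,k_g}$, with profile $p$ and with a word $w$ of length $k_g$. If $y\in\dom(\varphi)\cap p(j')$, then $w|_{j'}$ has at some position $i$ a public letter $(z',j'')$ such that the goal
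\[
\bigl(\varphi_{g,i},\ z',\ \min(j'',\varphi(y))\bigr)
\]
is listed before $g$.
\end{enumerate}
\end{defi}

Condition (W1) provides a witness that lies above $z$. Condition (W2) says that each word of a variable in $\dom(\varphi)$ is kept from lying below this witness by an earlier goal.

\section{Level-polymorphic elaboration}\label{sec:elab}

We now suppose given a certificate, and build a solution from it.

\subsection{The words of a variable}

Let $L_x$ be the finite set of all words $w|_j$ such that some node of the certificate has word $w$ and a profile $p$ with $x\in p(j)$. We say that a letter $(u,j)$ at position $i$ \emph{meets} $y$ if either it is public and $E(u,y)\le j$, or it is private and $\varphi_{u,i}(y)\le j$.

\begin{lem}\label{lem:lang}
\begin{enumerate}
\item If $x\doteq\omega$, $x\doteq a$ or $x\doteq y\cap z$, then $L_x$ is respectively $\emptyset$, $\{a\}$ or $L_y\cup L_z$.
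\item If $x\doteq y\to z$, then each word of $L_x$ has the form $\gamma w$, where $w\in L_z$ and $\gamma$ meets $y$. Moreover $(y,m)\,w\in L_x$ for all $w\in L_z$.
\item If $w\in L_y$ and $E(x,y)<\infty$, then $w|_{E(x,y)-1}\in L_x$.
\end{enumerate}
\end{lem}
\begin{proof}
Each node is either the root of some $t_a$, with an initial profile, or is reached by a step. Together with (P1) this gives (1), and (P2) gives (3).

For (2), suppose that $x\in p'(j)$ at some node. The node is not the root of a $t_a$. So its word is $(u,m)\,(w|_{j'})$ and $p|_{j'}\step{\varphi}p'$, where $w$ and $p$ belong to another node. Here $\varphi=E_u$ if the node is a child, while $\varphi=\varphi_{u,i}$ and $j'=m$ if it is the root of $t_{u,i+1}$. The step gives $\varphi(y)\le j$ and $z\in p(\min(j,j'))$. Hence the truncation $(u,j)\,(w|_{\min(j,j')})$ has the required form.

Conversely, suppose that $z\in p(j)$ at a node with word $w$. Its child $(y,j)$ has the word $(y,m)\,(w|_j)$. Since $E(y,y)\le m$, the profile $p'$ of this child satisfies $x\in p'(m)$.
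\end{proof}

\subsection{Instances}

A \emph{stage} is an element of $\Lambda\times\{0,\dots,r\}$, and stages are ordered lexicographically. The stage of a public letter $(z,j)$ is $(j,r)$, and that of a private letter $(g_h,j)$ is $(j,h-1)$. For each listed goal $g$ we take a new constant $c_g\notin A$.

We define an \emph{upper instance} $U_s(x)$ and a \emph{lower instance} $D_s(x)$ for each stage $s$, together with the value $\val\gamma_i$ of each letter at a position $i$ where it occurs:
\begin{align*}
U_s(x)&=\bigcap\{\val w\mid w\in L_x,\text{ all letters of $w$ have stage}<s\},\\
D_s(x)&=\bigcap\{\lfloor w\rfloor_s\mid w\in L_x\},\\
\val{(z,j)}_i&=U_{(j,r)}(z),\\
\val{(g_h,j)}_i&=c_{g_h}\cap\bigcap\{D_{(\varphi_{g_h,i}(y),\,h-1)}(y)\mid\varphi_{g_h,i}(y)\le j\}.
\end{align*}
Here $\val w$ is the path obtained from $w$ by replacing each letter with its value. The path $\lfloor w\rfloor_s$ is obtained by replacing each public letter $(z,j)$ with $U_{\min(s,(j,r))}(z)$, and each private letter $(g,j)$ with $c_g$.

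This is a recursion on $s$: we define first all $U_s(x)$, then all $D_s(x)$, and then the values of the letters of stage $s$. All these types are therefore finite. Note that every path of an instance has its target in $A$. Finally, we put
\[
S(x)=\bigcap\{\val w\mid w\in L_x\}.
\]

\begin{lem}\label{lem:mono}
\begin{enumerate}
\item If $s\le s'$, then $D_s(x)\le D_{s'}(x)\le S(x)\le U_{s'}(x)\le U_s(x)$.
\item We have $\val{w|_j}\le\val w$ for all $w\in L_x$ and all $j$.
\item If $\gamma$ meets $y$ at position $i$, then $\val\gamma_i\le S(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
The last two inequalities of (1) are inclusions between sets of conjuncts. They imply that at each position the arguments of $\val w$, $\lfloor w\rfloor_{s'}$ and $\lfloor w\rfloor_s$ increase in this order. So $\lfloor w\rfloor_s\le\lfloor w\rfloor_{s'}\le\val w$, which gives the first two inequalities.

Lowering the level of a letter replaces its value by a supertype, and (2) follows by contravariance.

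For a private letter, (3) holds because its value has a lower instance of $y$ as a conjunct. Now let $\gamma=(u,j)$ be public, with $e=E(u,y)\le j$. For each $w\in L_y$, the word $w|_{e-1}$ is in $L_u$ by Lemma~\ref{lem:lang}, and its letters have stages below $(j,r)$. Hence $U_{(j,r)}(u)\le\val{w|_{e-1}}\le\val w$. As $w$ is arbitrary, $\val\gamma_i\le S(y)$.
\end{proof}

\subsection{Correctness}

The next lemma shows that the instances realize all the listed goals.

\begin{lem}[Separation]\label{lem:sep}
If $g_h=(\varphi,z,j)$, then
\[
\bigcap_{y\in\dom(\varphi)}D_{(\varphi(y),h)}(y)\ \not\le\ U_{(j,h)}(z).
\]
\end{lem}
\begin{proof}
We use induction on $h$. Write $g=g_h$ and $k=k_g$. By (W1), the word $(g,j)^k a_g$ is in $L_z$. Its letters have stage $(j,h-1)$, so its value $\pi$ satisfies $U_{(j,h)}(z)\le\pi$. Again by (W1), the argument of $\pi$ at position $i$ is $c_g\cap\beta_i$, where
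\[
\beta_i=\bigcap_{y'\in\dom(\varphi_{g,i})}D_{(\varphi_{g,i}(y'),\,h-1)}(y').
\]

Suppose that the statement fails. Then $\lfloor w\rfloor_s\le\pi$ for some $y\in\dom(\varphi)$ and $w\in L_y$, where $s=(\varphi(y),h)$. So $w$ has length $k$ and target $a_g$, and $c_g\cap\beta_i$ is below the argument of $\lfloor w\rfloor_s$ at each position $i$.

The paths of $\beta_i$ have their targets in $A$, so $c_g\cap\beta_i\not\le c_{g'}$ for $g'\ne g$. Hence $w$ contains no private letter of another goal, and it comes from a node of one of $t_{g,0},\dots,t_{g,k}$. By (W2), it has at some position $i$ a public letter $(z',j'')$ such that $(\varphi_{g,i},z',j^*)=g_{h'}$, with $j^*=\min(j'',\varphi(y))$ and $h'<h$. The stage $(j^*,h')$ is at most $s$ and at most $(j'',r)$. Therefore
\[
c_g\cap\beta_i\le U_{\min(s,(j'',r))}(z')\le U_{(j^*,h')}(z').
\]
No path of the last type has target $c_g$, so we may drop $c_g$ on the left. Since $h'\le h-1$, Lemma~\ref{lem:mono} now gives
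\[
\bigcap_{y'\in\dom(\varphi_{g,i})}D_{(\varphi_{g,i}(y'),h')}(y')\le\beta_i\le U_{(j^*,h')}(z').
\]
This contradicts the induction hypothesis for $g_{h'}$.
\end{proof}

\begin{thm}[Soundness of certificates]\label{thm:sound}
A flat system that has a certificate has a solution.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:const} it suffices to show that $S$ is a solution. The equations for $\omega$, constants and $\cap$ hold by Lemma~\ref{lem:lang}(1).

Let $x\doteq y\to z$. By Lemmas~\ref{lem:lang}(2) and~\ref{lem:mono}(3), every conjunct of $S(x)$ is above $S(y)\to S(z)$, and hence so is $S(x)$. Conversely, Lemma~\ref{lem:lang}(2) and distributivity give
\[
S(x)\le\bigcap_{w\in L_z}\bigl(U_{(m,r)}(y)\to\val w\bigr)\sim U_{(m,r)}(y)\to S(z)\le S(y)\to S(z).
\]

Finally, let $g_h$ be the goal of a negated constraint $x\not\le y$. If $S(x)\le S(y)$, then $D_{(m,h)}(x)\le U_{(m,h)}(y)$ by Lemma~\ref{lem:mono}(1), which contradicts Lemma~\ref{lem:sep}.
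\end{proof}

\section{Erasing a solution}\label{sec:erase}

We turn to the converse. In this section $S$ is an arbitrary solution of the system.

\subsection{From orders to levels}

For each pair with $S(x)\le S(y)$, consider the least order of a type $\theta$ with $S(x)\le\theta\le S(y)$. Choose natural numbers $d_1<\dots<d_m$ that include all these orders, which is possible since $m=n^2$.

For $j<m$, let $T_j$ be the set of types of order less than $d_{j+1}$, and let $T_m$ be the set of all types. These sets increase with $j$. Each of them contains the arguments of the paths of its members. Define
\[
\lambda(\rho,\tau)=\min\{j\mid\rho\le\theta\le\tau\text{ for some }\theta\in T_j\},
\]
with $\min\emptyset=\infty$, and put $E(x,y)=\lambda(S(x),S(y))$. If the least order between $S(x)$ and $S(y)$ is $d_e$, then $E(x,y)=e$. So $E$ is a level matrix, and it has the following property.
\begin{itemize}
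\item[($*$)] If $E(x,y)=e<\infty$, there is $\theta$ with $S(x)\le\theta\le S(y)$ whose paths have all their arguments in $T_{e-1}$.
\end{itemize}

\subsection{True goals}

Call a goal $(\varphi,z,j)$ \emph{true} if there are $\alpha\in T_j$ and $\beta_y\in T_{\varphi(y)}$, for $y\in\dom(\varphi)$, such that
\[
S(z)\le\alpha,\qquad\beta_y\le S(y),\qquad\bigcap_y\beta_y\not\le\alpha .
\]
Its \emph{weight} is the least value of $\ord(\alpha)+\ord(\bigcap_y\beta_y)$ over all such choices. We list all true goals by nondecreasing weight. The goal of a negated constraint $x\not\le y$ is true, as $\alpha=S(y)$ and $\beta_x=S(x)$ show.

For each true goal $g=(\varphi,z,j)$, fix a choice that attains its weight, and a path
\[
\pi_g=\rho_{g,k_g-1}\to\dots\to\rho_{g,0}\to a_g\ \in P(\alpha)
\qquad\text{with}\qquad\bigcap_y\beta_y\not\le\pi_g .
\]
Put $\varphi_{g,i}(y)=\lambda(\rho_{g,i},S(y))$. Since $\rho_{g,i}\in T_j$, the finite values of $\varphi_{g,i}$ are at most $j$. Let $A$ consist of the constants of the system and the $a_g$.

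\subsection{The profile of a word}

We consider only words in which the private letters of a goal $g$ occur at positions below $k_g$. The \emph{source} of a letter $(u,j)$ at position $i$ is $S(u)$ if the letter is public, and $\rho_{u,i}$ if it is private. The letter \emph{stands for} each supertype of its source that lies in $T_j$. A word stands for a path with the same length and target if each letter stands for the corresponding argument. Put
\[
p_w(j)=\{x\mid w|_j\text{ stands for some path }\pi\text{ with }S(x)\le\pi\}.
\]
Clearly $p_{w|_j}=p_w|_j$.

\begin{lem}\label{lem:prof}
Each $p_w$ is a profile, and $p_a$ is initial for $a$. If the first letter of $(u,m)\,w$ has source $\rho$, then $p_w\step{\varphi}p_{(u,m)w}$, where $\varphi(y)=\lambda(\rho,S(y))$.
\end{lem}
\begin{proof}
Condition (P1) and initiality follow from Lemma~\ref{lem:path}.

For (P2), let $w|_j$ stand for $\pi$ with $S(y)\le\pi$, and let $E(x,y)=e<\infty$. Take $\theta$ as in ($*$). Some $\pi'\in P(\theta)$ satisfies $\pi'\le\pi$. Its arguments are in $T_{e-1}$ and are supertypes of the arguments of $\pi$. Form a path $\pi''$ by taking the argument of $\pi$ wherever $w|_j$ has a letter of level at most $e-1$, and that of $\pi'$ elsewhere. Then $w|_{\min(j,e-1)}$ stands for $\pi''$, and $S(x)\le\pi'\le\pi''$.

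For the step, note that no constant is below a path of positive length. If $x\doteq y\to z$, then $S(x)\le\theta\to\pi$ iff $\theta\le S(y)$ and $S(z)\le\pi$. The letter $(u,j)$ stands for some $\theta\le S(y)$ exactly when $\varphi(y)\le j$.
\end{proof}

\begin{thm}[Completeness of certificates]\label{thm:complete}
A flat system that has a solution has a certificate.
\end{thm}
\begin{proof}
Take the data defined above. Grow the trees from the root words of Definition~\ref{def:cert}, labelling a node that has word $w$ by $p_w$. The trees are finite, because $p_w$ is empty once $w$ is longer than all paths of all the $S(x)$. Lemma~\ref{lem:prof} provides the required steps. For $g=(\varphi,z,j)$, the word $(g,j)^{k_g}a_g$ stands for $\pi_g$, and $S(z)\le\alpha\le\pi_g$. So (W1) holds.

For (W2), let $w$, $y$ and $j'$ be as in that condition. Then $w|_{j'}$ stands for a path $\pi$ with $\beta_y\le S(y)\le\pi$. Choose $\pi'\in P(\beta_y)$ with $\pi'\le\pi$, and let $\theta_i\le\theta_i'$ be the arguments of $\pi$ and $\pi'$. The path $\pi'$ has the same length and target as $\pi_g$, but $\pi'\not\le\pi_g$. Hence there is a position $i$ with $\rho_{g,i}\not\le\theta'_i$, and therefore also $\rho_{g,i}\not\le\theta_i$.

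The letter of $w|_{j'}$ at position $i$ cannot be private, since its source would then be $\rho_{g,i}$. So it is a public letter $(z',j'')$, and $S(z')\le\theta_i\le\theta'_i$. Let $\alpha'$ be one of $\theta_i,\theta_i'$ of least order. As $\theta_i\in T_{j''}$ and $\theta'_i\in T_{\varphi(y)}$, we get
\[
\alpha'\in T_{\min(j'',\varphi(y))},\qquad S(z')\le\alpha',\qquad\rho_{g,i}\not\le\alpha',\qquad\ord(\alpha')<\ord(\beta_y).
\]

For each $y'\in\dom(\varphi_{g,i})$, let $\beta'_{y'}$ be a type of least order between $\rho_{g,i}$ and $S(y')$. It belongs to $T_{\varphi_{g,i}(y')}$. Since $\rho_{g,i}$ is itself a candidate, we have $\ord(\beta'_{y'})\le\ord(\rho_{g,i})<\ord(\alpha)$. From $\rho_{g,i}\le\bigcap_{y'}\beta'_{y'}$ we deduce $\bigcap_{y'}\beta'_{y'}\not\le\alpha'$.

Thus the goal $(\varphi_{g,i},z',\min(j'',\varphi(y)))$ is true. Its weight is less than $\ord(\beta_y)+\ord(\alpha)$, which is at most the weight of $g$. It is therefore listed before $g$.
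\end{proof}

\section{Searching for a certificate}\label{sec:search}

There are at most $n(m+1)(m+2)^n$ goals and at most $B=2^{n(m+1)}$ profiles. What remains is to bound the lengths of words. Some care is needed, because (W2) compares branches of different trees at the same length.

Call a tree \emph{short} if its height is less than $B$. Every tree can be replaced by a short one with the same root profile. Indeed, if a profile repeats along a branch, we can replace the subtree at the first occurrence by the subtree at the second.

\begin{prop}\label{prop:short}
If there is a certificate with $r$ goals, then there is one with $r$ goals in which all words have length less than $(r+4)B$.
\end{prop}
\begin{proof}
One of the $r+1$ intervals $[iB,(i+1)B)$ with $0\le i\le r$ contains no $k_g$. Call it $[q,q+B)$. In every $t_a$, replace each subtree rooted at depth $q$ by a short one. The new nodes have words with lengths in $[q,q+B)$, so (W2) does not concern them. All words in the trees $t_a$ now have length less than $q+B$.

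Next suppose that $k=k_g\ge q+3B$ for some $g$. Make $t_{g,i}$ short for $1\le i\le k-B$. The words in these trees and in $t_{a_g}$ are then shorter than $k$. So (W2) for $g$ concerns only the last $B$ trees. In those trees, all public letters are at positions greater than $k-B$.

There are $i<i'\le B$ with $p_{g,i}=p_{g,i'}$. Delete the trees $t_{g,i+1},\dots,t_{g,i'}$ and the demands $\varphi_{g,i},\dots,\varphi_{g,i'-1}$, and renumber the rest. This preserves (W1), and the new length is $k'=k-(i'-i)\ge q+2B$.

Since $i'\le k-B$, the last $B$ trees survive. The other surviving trees of positive index are short and have index at most $k'-B$, so neither they nor $t_{a_g}$ reach length $k'$. In the last $B$ trees, the public letters move down by $i'-i$ positions, and so do the demands with which (W2) pairs them. Hence (W2) still holds for $g$. No other goal is affected.

By repeating this we reach $k_g<q+3B\le(r+3)B$ for all $g$. Finally, we make short every subtree whose root has a word of length $(r+3)B$.
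\end{proof}

\begin{thm}\label{thm:upper}
The existential theory, the universal theory and entailment are in \EXPSPACE.
\end{thm}
\begin{proof}
We first decide whether a flat system has a solution. By Theorems~\ref{thm:sound} and~\ref{thm:complete}, this amounts to finding a certificate, and we may assume the bound of Proposition~\ref{prop:short}. We may also assume that $A$ contains only the constants of the system and the $a_g$, with the latter renamed if they are new.

An alternating machine guesses all of the certificate except the nodes strictly below the roots. This is an exponential amount of data. It checks the conditions on the goal list and the roots, including (W1). It then chooses one of the trees universally and walks along a branch, keeping the current word and profile.

At each node it rejects if the length bound is reached, or if (W2) fails there for a goal to which the tree belongs. Otherwise it accepts if the profile is empty. If the profile is not empty, it chooses a child universally, guesses the profile of that child and checks the step. Once the root profiles are fixed, the conditions on different trees are independent. So the machine accepts iff a certificate within the bound exists. It runs in exponential time, and alternating exponential time equals \EXPSPACE\ \cite{CKS81}.

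For an existential sentence, we try each truth assignment to the atoms that satisfies the matrix, and flatten the resulting set of constraints and negated constraints. The universal theory, which includes entailment, is decided by complementation.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Entailment is \EXPSPACE-hard}

In this subsection it is convenient to view a type as the set of paths above it. We write $\pi\in\tau$ for $\tau\le\pi$, and $\sigma\sqsubseteq\tau$ for $\tau\le\sigma$. Thus $\sigma\sqsubseteq\tau$ holds iff $\pi\in\sigma$ implies $\pi\in\tau$ for all paths $\pi$. We also write $\sigma+\tau$ for $\sigma\cap\tau$, which acts as a union of these sets, and $\sigma\tau$ for $\sigma\to\tau$. Juxtaposition associates to the right. The only constant used is $a$.

We reduce from succinct quantified Boolean formulas. An instance consists of $d\ge2$ in unary and, with $K=2^d$, a circuit computing a function $f:[0,K)\times\{1,2,3\}\to[0,K)$. The number $2i+v$, with $v\in\{0,1\}$, names the literal $u_i=v$. The question is whether
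\[
\Phi=\exists u_0\,\forall u_1\,\exists u_2\cdots\forall u_{K/2-1}\ \bigwedge_{j<K}\bigl(f(j,1)\vee f(j,2)\vee f(j,3)\bigr)
\]
is true. This problem is \EXPSPACE-hard by a standard argument (compare \cite{PY86}). Given an alternating exponential-time machine, one quantifies its choices and then, existentially, its Cook--Levin tableau. Each clause is computable in polynomial time from its index. Unused variables and repeated clauses give the exact shape above.

For $Q\subseteq[0,2K)$, let $\Len(Q)=\sum_{\ell\in Q}\num\ell$. The first lemma allows us to use these exponentially large types in constraints.

\begin{lem}\label{lem:len}
From a circuit for $Q$ one can compute in polynomial time a satisfiable set of constraints that forces a given variable to be equivalent to $\Len(Q)$.
\end{lem}
\begin{proof}
We use circuits made of conjunctions and disjunctions over the inputs $(b,v)$, where input $(b,v)$ tests whether bit $b$ of $\ell$ is $v$. Build such circuits for $Q$, for its complement and for $\{2K-1\}$, with output gates $\mathit{yes}$, $\mathit{no}$ and $\mathit{last}$. For each $(b,v)$, also build one with output $\mathit{next}(b,v)$ for the set of $\ell$ such that $\ell+1<2K$ and bit $b$ of $\ell+1$ is $v$.

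Take a variable $N_q$ for each gate or input $q$, and let $Q_q$ be the set that $q$ accepts. For $q=q_1\wedge q_2$ impose $N_q\sqsubseteq N_{q_1}$ and $N_q\sqsubseteq N_{q_2}$. For $q=q_1\vee q_2$ impose $N_q\sqsubseteq N_{q_1}+N_{q_2}$. For the inputs impose
\[
N_{(b,0)}\sqsubseteq a+\omega N_{\mathit{next}(b,0)},\qquad N_{(b,1)}\sqsubseteq\omega N_{\mathit{next}(b,1)}.
\]
By induction on the length of the path, and then on the gate, every $\pi\in N_q$ has target $a$ and length in $Q_q$. Hence $N_q\sqsubseteq\Len(Q_q)$. Now add
\[
a\sqsubseteq Z,\qquad Z\sqsubseteq Z'+N_{\mathit{last}},\qquad\omega Z'\sqsubseteq Z,\qquad Z\sqsubseteq N_{\mathit{yes}}+N_{\mathit{no}} .
\]
These give $\num\ell\in Z$ for all $\ell<2K$, and so $\num\ell\in N_{\mathit{yes}}$ for all $\ell\in Q$. Thus $N_{\mathit{yes}}\sim\Len(Q)$. A solution is given by $N_q=\Len(Q_q)$, $Z=\Len([0,2K))$ and $Z'=\Len([0,2K-1))$.
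\end{proof}

Call a path \emph{full} if it has length $K$ and target $a$. For $Q\subseteq[0,K)$, we write $O=\Occ(\tau,Q)$ for the two constraints
\[
\tau\,\Len(Q)\sqsubseteq O,\qquad\omega\,O\sqsubseteq O+\Len(\{K+1\}).
\]
They force $\omega^s\,\tau\,\num i\in O$ whenever $i\in Q$ and $s+i+1\le K$. So $O$ contains every full path that has an argument below $\tau$ at some position in $Q$. The sum of the paths $\omega^s\,\tau\,\num i$ just listed is the \emph{intended value} of $O$. It satisfies both constraints and contains no other full path.

\begin{thm}\label{thm:lower}
Entailment is \EXPSPACE-hard, even for satisfiable sets of constraints.
\end{thm}
\begin{proof}
Let $\mu_t=\num t$ for $0\le t\le3$. These four types are pairwise incomparable. Put $M_0(\tau)=\omega\,\mu_0\,\tau$ and $M_1(\tau)=\mu_0\,\omega\,\tau$. The \emph{code} of a partial play $v_0,\dots,v_{i-1}$ is $M_{v_{i-1}}(\cdots M_{v_0}(a)\cdots)$. Its argument is $\mu_0$ at the positions naming true literals, and $\omega$ at the others.

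Let $f_{t,b}(j)$ be bit $b$ of $f(j,t)$. The set $C$ consists of the following constraints, for all $t\in\{1,2,3\}$, $b<d$ and $v\in\{0,1\}$.
\begin{align*}
\text{(plays)}\quad&a\sqsubseteq Y,\qquad Y\sqsubseteq Y_0+Y_1+\Len(\{K\}),\\
&M_0(Y_0)+M_1(Y_1)\sqsubseteq Y',\qquad M_0(Y')+M_1(Y')\sqsubseteq Y;\\
\text{(tests)}\quad&W\sqsubseteq a+\mu_0W+\mu_1W+\mu_2W+\mu_3W,\\
&W^*\sqsubseteq W,\qquad W^*\sqsubseteq\Len(\{K\}),\qquad O=\Occ(W^*,[0,K)),\\
&O_{t,b,v}=\Occ(\mu_t,\{i<K\mid\text{bit $b$ of $i$ is not $v$}\});\\
\text{(clauses)}\quad&X\sqsubseteq a+YX,\qquad X\sqsubseteq a+O_{t,b,0}X_{t,b,0}+O_{t,b,1}X_{t,b,1},\\
&X_{t,b,v}\sqsubseteq X,\qquad X_{t,b,v}\sqsubseteq\Len(\{j<K\mid f_{t,b}(j)=v\}),\\
&X^*\sqsubseteq X,\qquad X^*\sqsubseteq\Len(\{K\}).
\end{align*}
By Lemma~\ref{lem:len}, $C$ can be computed in polynomial time. We show that $\Phi$ is true iff $C$ does not entail $X^*\sqsubseteq O$. For $j<K$, write
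\[
\sigma_j=Y+\sum_{t,b}O_{t,b,f_{t,b}(j)} .
\]

Suppose first that a solution of $C$ has a path $\Pi\in X^*$ with $\Pi\notin O$. Then $\Pi$ is full. Call its arguments $\rho_j$. By descending induction on $j$, the constraints (clauses) show that every suffix of $\Pi$ is in $X$ and that $\rho_j\le\sigma_j$. Since $\Pi\notin O$, we have $\rho_j\not\le W^*$, and hence $\sigma_j\not\le W^*$. So for each $j$ there is a path $\pi_j\in W^*$ with $\pi_j\notin\sigma_j$.

By (tests), $\pi_j$ is full and each of its arguments is below one of $\mu_0,\dots,\mu_3$. For $t\ge1$, an argument below $\mu_t$ can only be at position $f(j,t)$, since otherwise $\pi_j\in O_{t,b,f_{t,b}(j)}$ for some $b$. So the arguments of $\pi_j$ are below $\mu_0$, except possibly at the three positions of clause $j$.

The constraints (plays) give a strategy for the existential player: at a partial play with code $\pi\in Y$, choose $v$ with $\pi\in Y_v$. The code $\pi$ of every complete play following this strategy is in $Y$. If that play falsified clause $j$, then $\pi$ would have $\omega$ at the three positions of the clause. This would give $\pi\le\pi_j$ and so $\pi_j\in Y$, contradicting $\pi_j\notin\sigma_j$. Hence $\Phi$ is true.

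Conversely, take any strategy for the existential player, and define the following values.
\begin{itemize}
\item $Y$ and $Y'$ are the sums of the codes of the partial plays following the strategy that have, respectively, an even and an odd number of moves. $Y_v$ is the sum of those summands of $Y$ at which the strategy chooses $v$.
\item $W$ is the sum of all paths with target $a$, length at most $K$ and arguments among $\mu_0,\dots,\mu_3$. $W^*$ is the sum of the full ones. $O$ and the $O_{t,b,v}$ have their intended values.
\item $X^*=\sigma_{K-1}\cdots\sigma_0\,a$, and $X$ is the sum of all its suffixes. $X_{t,b,v}$ is the sum of the suffixes whose length $j<K$ has $f_{t,b}(j)=v$.
\end{itemize}
Checking each summand shows that these values satisfy $C$. In particular, $C$ is always satisfiable.

Suppose now that the strategy is winning. Let $\pi_j$ be the full path with argument $\mu_t$ at position $f(j,t)$, taking the least $t$ if positions coincide, and $\mu_0$ elsewhere. Then $\pi_j\in W^*$, and $\pi_j$ is in no $O_{t,b,f_{t,b}(j)}$. It is not in $Y$ either, because the code of each complete play has $\mu_0$ at one of the three positions of clause $j$. So $\sigma_j\not\le W^*$ for all $j$, which means that $X^*\notin O$.
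\end{proof}

\subsection{One alternation is undecidable}

We use deterministic two-counter machines started with empty counters. The machines that halt in an accepting state and those that halt in a rejecting state form recursively inseparable sets. This follows from the same fact for Turing machines and Minsky's simulation \cite{Min67}.

\begin{thm}\label{thm:undec}
The truth of sentences with prefix $\exists\forall\forall$ is undecidable.
\end{thm}
\begin{proof}
Number the states of a machine, and let $\conf(q,u,v)=\num q\to u\to v\to a$. Write $R(q,u,v)$ for $X\le\conf(q,u,v)$. Consider the sentence $\exists X\,\forall u\,\forall v\ \psi$, where $\psi$ is the conjunction of $R(q_{\mathrm{init}},a,a)$, of $\neg R(q_{\mathrm{rej}},u,v)$, and of the following implications.
\begin{itemize}
\item If state $q$ increments the first counter and goes to $q'$, we take $R(q,u,v)\Rightarrow R(q',\omega\to u,v)$.
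\item If state $q$ goes to $q'$ when the first counter is zero, and otherwise decrements it and goes to $q''$, we take $R(q,a,v)\Rightarrow R(q',a,v)$ and $R(q,\omega\to u,v)\Rightarrow R(q'',u,v)$.
\end{itemize}
The second counter is treated symmetrically.

Any witness $X$ satisfies $R(q,\num i,\num j)$ for each configuration $(q,i,j)$ of the run. So the sentence is false if the machine rejects.

If the machine accepts, let $X$ be the intersection of the types $\conf(q,\num i,\num j)$ over its finite run. Then $R(q,u,v)$ holds iff the run has a configuration $(q,i,j)$ with $u\le\num i$ and $v\le\num j$. Moreover, $a\le\num i$ iff $i=0$, and $\omega\to u\le\num i$ iff $i>0$ and $u\le\num{i-1}$. Hence $\psi$ holds for all $u$ and $v$. A decision procedure would therefore separate the two sets of machines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:undec}, noting that an entailment is a universal sentence and that \EXPSPACE\ is closed under complement.
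\end{proof}

\section{Conclusion}\label{sec:conc}

Entailment between intersection types is \EXPSPACE-complete. So is the theory of subtyping with one block of quantifiers, while with two blocks it is undecidable. The algorithm rests on treating each unknown as a family of instances, as \cite{FB24} does for definitions. The lower instances and the ordered list of goals are what make this compatible with negation.

Some of our tools have earlier counterparts. Solving equations between finite languages with trees of locally consistent labels is due to Baader and Narendran \cite{BN01}, and Baader and Okhotin \cite{BO12} handle disequations. There the alphabet is fixed and its letters are unrelated. Here the letters are unknown types, ordered by the very relation that is being solved for. Truncating intersection types at a given depth appears in Statman's proof of the finite model property \cite{Sta15}, which concerns inequalities without unknowns. The tallying algorithm of \cite{CNXA15} solves constraints over a richer language, but it allows recursive types and so does not have to break cycles.

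Two questions remain. Our elaboration uses $\omega$ for empty instances, so it does not apply as it stands to the variant of the theory without $\omega$. Also, the sentences of Theorem~\ref{thm:undec} use negation freely. We do not know whether one can decide if every solution of one set of constraints extends to a solution of another.

\end{document}
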